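\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}

\title[WRT invariants and skein classes in lens spaces]
{The lens spaces in which Witten--Reshetikhin--Turaev invariants
determine the skein class of a link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{skein module, lens space, Gauss sum, quantum invariant}
\subjclass[2020]{57K31, 57K16}

\begin{document}

\begin{abstract}
We show that the Witten--Reshetikhin--Turaev $SU(2)$ invariants, taken at all
levels, determine the Kauffman bracket skein class of every link in $L(p,q)$ if
and only if $p$ is $2$, an odd prime power, or twice an odd prime power. For
each remaining lens space we construct two links with equal invariants and
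different skein classes. We also find, for all $p$ and $q$, the rank of the
submodule of the skein module on which the invariants vanish. Gilmer had
treated the cases where $p$ is a prime, twice an odd prime, nine, or a multiple
of four.
\end{abstract}

\maketitle

\section{Introduction}

Let $L(p,q)$, with $p\ge2$, be the result of $-p/q$ surgery on the unknot, and
let $S(L(p,q))$ be its Kauffman bracket skein module over
$\Lambda=\Z[A,A^{-1}]$. Links are framed and unoriented, and
$\xi_n=\exp(2\pi\sqrt{-1}/n)$. For $r\ge2$, let $w_r(J)$ be the
Witten--Reshetikhin--Turaev (WRT) $SU(2)$ invariant at level $r-2$ of a link
$J\subset L(p,q)$, normalized as in \cite{G}. It depends only on the skein class
$[J]$, and it extends linearly to $S(L(p,q))$ with $A$ acting as $-\xi_{4r}$. We
ask when the sequence of numbers $w_r(J)$ determines $[J]$.

Let $\alpha$ be the core of $S^1\times D^2$. Define
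$\nu_k\in S(S^1\times D^2)=\Lambda[\alpha]$ for all $k\in\Z$ by
\[
\nu_0=0,\qquad \nu_1=1,\qquad \nu_{k+1}+\nu_{k-1}=-\alpha\,\nu_k .
\]
Thus $\nu_{-k}=-\nu_k$. We identify $S^1\times D^2$ with a neighborhood of a
meridian of the surgered unknot, and write $\nu_k$ also for the resulting class
in $S(L(p,q))$. It is $(-1)^{k-1}$ times the colored meridian $\mu_{k-1}$ of
\cite{G}. By Hoste and Przytycki \cite{HP}, $S(L(p,q))$ is free on
$\nu_1,\dots,\nu_{\lfloor p/2\rfloor+1}$. Let $\K(p,q)\subset S(L(p,q))$ be the
submodule on which every $w_r$ vanishes.

Gilmer \cite{G} computed $w_r(\nu_k)$ by extending a calculation of Jeffrey
\cite{J}. He then passed to the vector space
$\mathbb S(L(p,q))=S(L(p,q))\otimes_\Lambda\C(z)$, where $A=-z^p$, and proved
that the invariants separate its elements exactly when $p$ is a prime or twice
an odd prime. So $\K(p,q)=0$ for these $p$. He also showed that $\K(p,q)\ne0$
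when $4\mid p$. A computer calculation gave him $\K(9,q)=0$, so the answer over
$\C(z)$ does not decide the question for the skein module itself.

Our first theorem computes both kernels. Let $\rho$ be the multiplicative
function given, for $e\ge1$ and $s$ an odd prime, by
\[
\rho(s^e)=\frac{s^e+1}{2},\qquad
\rho(2^e)=\Big\lfloor\frac{2^{e-1}}{3}\Big\rfloor+2 .
\]
Let $\#_p$ be the number of squares in $\Z_p=\Z/p\Z$.

\begin{theorem}\label{rank}
For all $p$ and $q$, the module $\K(p,q)$ has rank
$\lfloor p/2\rfloor+1-\rho(p)$. The elements of $\mathbb S(L(p,q))$ on which
$w_r$ vanishes for all large $r$ form a subspace of dimension
$\lfloor p/2\rfloor+1-\#_p$.
\end{theorem}

For example, $\K(15,1)$ has rank two. It contains $\nu_8+A^3(\nu_3+\nu_5)$, as
one can check with Lemma~\ref{phi} and \eqref{crt} below.

The evaluation of skein classes at all roots of unity was later studied by
Gilmer and Masbaum \cite{GM} and by Kitaeff \cite{K}. For the torus bundle whose
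monodromy is the $n$th power of a Dehn twist, Kitaeff bounds the dimension of a
space spanned by a different family of Gauss sums. For odd $n$ his bound is the
same product $\rho(n)$, and he shows that it is attained when $n$ is
square-free.

Theorem~\ref{rank} does not settle the question for links, since a nonzero
submodule of a skein module has no obvious reason to contain a nonzero
difference of two links. Our main result says that $\K(p,q)$ does contain one
whenever it is nonzero.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $p$ is $2$, a power of an odd prime, or twice a power of an odd
prime.
\item[(b)] Elements of $S(L(p,q))$ with the same $w_r$ for all $r$ are equal.
\item[(c)] Links in $L(p,q)$ with the same $w_r$ for all $r$ have the same skein
class.
\end{enumerate}
If \textup{(a)} fails, there are two links with the same $w_r$ for all $r$ whose
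skein classes remain different after any change of framings.
\end{theorem}

The links are supplied by the following realization theorem in the solid torus.

\begin{theorem}\label{real}
Let $\ell>200$ be odd. Let $k_1,\dots,k_4$ be odd multiples of $\ell$ such that
the twelve differences $k_i-k_j$, $i\ne j$, are distinct. For any integers
$a_1,\dots,a_4$ there are links $J,J'$ in $S^1\times D^2$ and a nonzero
$\gamma\in\Lambda$ with
\[
[J']-[J]=\gamma\sum_{i=1}^4A^{4a_i}\nu_{k_i}.
\]
\end{theorem}

Its proof uses link diagrams on the torus that act on the $\nu_k$ by tridiagonal
matrices with prescribed zeros off the diagonal. They are built from twist
tangles paired with their mirror images, in the spirit of the tangle
calculations of \cite{EKT}. The cancellations behind the unfaithfulness of the
Burau representation \cite{Bi} suggested that such zeros should exist. An
extreme coefficient of an annular bracket also vanishes in Ren's counterexample
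to the wrapping number conjecture \cite{R}. We use no results from these three
papers.

When $4\mid p$, the links in Theorem~\ref{main} can be taken to be knots. In the
other cases our links have many components, and we do not know whether knots
always suffice.

\section{Proof of Theorem \ref{rank}}

Throughout, $t=-A$, and we identify $t$ with $z^p$. For $b\in\Z_n$, define a
vector $g^n_b\in\C^{\Z_n}$ by
\[
g^n_b(a)=\sum_{x\in\Z_n}\xi_n^{ax^2+bx}.
\]
We have $g^n_{-b}=g^n_b$. If $n=n_1n_2$ with $n_1,n_2$ coprime, the substitution
$x=n_2x_1+n_1x_2$ gives
\begin{equation}\label{crt}
g^n_b(a)=g^{n_1}_b(n_2a)\,g^{n_2}_b(n_1a).
\end{equation}
Write $g_b=g^p_b$, and put
\[
F_k=z^{qk^2+2k}\,g_{qk+1}\in\C[z,z^{-1}]\otimes\C^{\Z_p}\qquad(k\in\Z).
\]
We regard $F_k$ as a function of $(z,a)$. Gilmer's formula
\cite[Theorem~1]{G}, which is proved there for all integer colors, says that for
all $k\in\Z$ and $r\ge2$
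\begin{equation}\label{gilmer}
w_r(\nu_k)=\frac{-\sqrt{-1}}{\sqrt{2pr}}\;\xi_{4pr}^{\,12p\,s(q,p)-q}\;
(F_k-F_{-k})(\xi_{4pr},\,qr).
\end{equation}
Here $s(q,p)$ is a Dedekind sum. We need only that the factor in front is
nonzero and independent of $k$.

\begin{lemma}\label{phi}
There is a $\Lambda$-linear map
$\Phi\colon S(L(p,q))\to\C[z,z^{-1}]\otimes\C^{\Z_p}$ with kernel $\K(p,q)$ such
that $\Phi(\nu_k)=F_k-F_{-k}$ for all $k\in\Z$. Its image and the set
$\{F_k:k\in\Z\}$ have the same span over $\Q(t)$.
\end{lemma}

\begin{proof}
For each $a\in\Z_p$ there are infinitely many $r$ with $qr\equiv a$. So an
element of $\C[z,z^{-1}]\otimes\C^{\Z_p}$ that vanishes at $(\xi_{4pr},qr)$ for
all large $r$ is zero. By \eqref{gilmer}, a combination $\sum C_k\nu_k$
therefore lies in $\K(p,q)$ if and only if $\sum C_k(F_k-F_{-k})=0$. This shows
that $\Phi$ is well defined and has kernel $\K(p,q)$. Next,
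$F_{\pm(k+p)}=t^{q(2k+p)\pm2}F_{\pm k}$, and so
\[
t^{-q(2k+p)}\Phi(\nu_{k+p})-t^{-2}\Phi(\nu_k)=(t^2-t^{-2})F_k. \qedhere
\]
\end{proof}

For $c\in\Z_n$, let $U_n(c)$ be the complex span of the $g^n_b$ with $b^2=c$.

\begin{lemma}\label{gauss}
The vectors $g^n_b$, $b\in\Z_n$, span a space of dimension $\#_n$. Moreover
$\sum_{c\in\Z_n}\dim U_n(c)=\rho(n)$.
\end{lemma}

\begin{proof}
For $\phi\colon\Z_n\to\C$ put $\hat\phi(x)=\sum_b\phi(b)\xi_n^{bx}$. Then
$\sum_b\phi(b)g^n_b(a)=\sum_y\xi_n^{ay}\sum_{x^2=y}\hat\phi(x)$. Let
$Q(x)=\{x'\in\Z_n:x'^2=x^2\}$. By Fourier inversion, $\sum_b\phi(b)g^n_b=0$ if
and only if
\begin{equation}\label{star}
\sum_{x'\in Q(x)}\hat\phi(x')=0\quad\text{for all }x\in\Z_n .
\end{equation}
These are $\#_n$ independent conditions, which proves the first statement.

By \eqref{crt}, $U_{n_1n_2}(c)\cong U_{n_1}(c)\otimes U_{n_2}(c)$ for coprime
$n_1,n_2$. So for the second statement we may take $n=s^e$ with $s$ any prime.
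Let $R(c)$ be the space of even functions that are supported on the square roots
of $c$ and satisfy \eqref{star}. Since $\Z_n/\pm$ has $\lfloor n/2\rfloor+1$
elements,
\[
\sum_c\dim U_n(c)=\lfloor n/2\rfloor+1-\sum_c\dim R(c).
\]
Let $v$ be the $s$-adic valuation on $\Z_n$, with $v(0)=e$. If $v(x)=i$, then
\[
Q(x)=\begin{cases}
\pm x+s^{\lceil e/2\rceil}\Z_n&\text{if }2i\ge e-1,\\
\pm x+s^{e-i}\Z_n&\text{if }2i\le e-2\text{ and $s$ is odd},\\
\pm x+2^{e-i-1}\Z_n&\text{if }2i\le e-2\text{ and }s=2.
\end{cases}
\]
In every case $Q(x)\subset\pm x+s^{\lceil e/2\rceil}\Z_n$. Let
$\phi\in R(b^2)$ and $j=v(b)$. The function $\hat\phi$ is even, and by
\eqref{star} it vanishes on each $Q(x)$ on which it is constant.

(i) Suppose $2j\ge e-1$. Then $\phi$ is supported on
$s^{\lfloor e/2\rfloor}\Z_n$, so $\hat\phi$ has period $s^{\lceil e/2\rceil}$.
It is thus constant on every $Q(x)$, and $\phi=0$.

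(ii) Suppose $2j\le e-2$ and $s$ is odd. Now $\hat\phi$ has period $s^{e-j}$, so
it is constant on $Q(x)$ whenever $v(x)\le j$. Hence $\hat\phi$ is supported on
$s^{j+1}\Z_n$, and $\phi$ has period $s^{e-j-1}$. A coset of $s^{e-j-1}\Z_n$
consists of $s\ge3$ cosets of $s^{e-j}\Z_n$, and at most two of these meet
$Q(b)$. So again $\phi=0$. This finishes the proof for odd $s$.

(iii) Suppose $2j\le e-2$ and $s=2$. Now $\hat\phi$ has period $2^{e-j}$, so it
is constant on $Q(x)$ whenever $v(x)<j$. Hence $\hat\phi$ is supported on
$2^j\Z_n$, and $\phi$ has period $2^{e-j}$. Conversely, let $\phi$ be any even
function supported on $Q(b)$ with period $2^{e-j}$. Then $\hat\phi$ is supported
on $2^j\Z_n$. On this subgroup, translation by $2^{e-j-1}$ preserves squares. It
also changes the sign of $\hat\phi$, because all elements of $Q(b)$ have
valuation $j$. So \eqref{star} holds.

Thus for $s=2$ and $2j\le e-2$, the sum of the spaces $R(b^2)$ with $v(b)=j$ may
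be identified with the space of even functions on the odd residues modulo
$2^{e-2j}$. Its dimension is $2^{e-2j-2}$. These numbers add up to
$\lfloor2^e/3\rfloor$, and $2^{e-1}+1-\lfloor2^e/3\rfloor=\rho(2^e)$.
\end{proof}

We can now prove the theorem. As $k$ varies, $b=qk+1$ takes every value in
$\Z_p$. So over $\C(z)$ the image of $\Phi$ has the same span as the $g_b$. This
span has dimension $\#_p$, which gives the statement about $\mathbb S(L(p,q))$.

For the statement about $\K(p,q)$ we must find the dimension of the span of the
$F_k$ over $\Q(t)$. Since $q(qk^2+2k)=b^2-1$, the exponent of $z$ in $F_k$,
taken modulo $p$, determines and is determined by $c=b^2\in\Z_p$. The elements
$1,z,\dots,z^{p-1}$ are independent over $\C(t)$. So the span is a direct sum
indexed by $c$, and the summand for $c$ is a power of $z$ times the
$\Q(t)$-span of the $g_b$ with $b^2=c$. These vectors do not involve $t$, so
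their rank over $\Q(t)$ equals their rank over $\Q$.

For $j$ prime to $p$, the automorphism $\xi_p\mapsto\xi_p^j$ sends $g_b(a)$ to
$g_b(j^{-1}a)$. It therefore permutes the linear equations that define the
relations among any given set of the $g_b$. Hence the space of these relations
has a rational basis, and the rank over $\Q$ equals the rank over $\C$. So the
image of $\Phi$ has rank $\sum_c\dim U_p(c)=\rho(p)$. \qed

\smallskip
When $4\nmid p$, the proof also gives equations for $\K(p,q)$. A class
$\sum C_k\nu_k$ belongs to it exactly when $\sum C_k(F_k-F_{-k})$ vanishes with
the $g_b$ read as formal symbols, subject only to $g_{ub}=g_b$ for
$u^2\equiv1\pmod p$.

\section{Proof of Theorem \ref{main}}

If $p$ is as in (a), then $\rho(p)=\lfloor p/2\rfloor+1$. By
Theorem~\ref{rank}, $\K(p,q)$ is then a submodule of rank zero in a free module,
so it is zero. Thus (a) implies (b), and (b) plainly implies (c). It remains to
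construct the two links when (a) fails. We assume Theorem~\ref{real}, which is
proved in \S4. Recall that a change of framing multiplies a skein class by a
unit of $\Lambda$.

\subsection*{The case $4\mid p$}
Here we use Gilmer's observation \cite[Corollary~2]{G}. Replacing $x$ by $x+p/2$
shows that $g_b=0$ for odd $b$. So $\Phi(\nu_2)=0$, and all invariants of the
meridian vanish. Tying a local trefoil in the meridian multiplies its class by a
nonunit of $\Lambda$. Since $\nu_2$ is a basis element, these two knots have the
required properties.

\subsection*{The case $4\nmid p$}
The odd part of $p$ is now a product $p_1p_2$ of coprime numbers $p_1,p_2\ge3$.
Fix a prime $\ell>200$ not dividing $p$. We choose multiples $k_1,\dots,k_4$ of
$\ell$ with $k_1+k_2+k_3+k_4=0$ and
\begin{equation}\label{cong}
\begin{aligned}
(k_1,k_2,k_3,k_4)&\equiv(1,-1,1,-1)&&\pmod 4,\\
q\,(k_1,k_2,k_3,k_4)&\equiv(0,2,-2,0)&&\pmod{p_1},\\
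q\,(k_1,k_2,k_3,k_4)&\equiv(0,0,2,-2)&&\pmod{p_2}.
\end{aligned}
\end{equation}
Each row on the right sums to zero. So $k_1,k_2,k_3$ may be chosen freely in
certain classes modulo $4\ell p_1p_2$, and then $k_4$ is determined. An equality
between two of the differences $k_i-k_j$ is a nontrivial linear equation whose
coefficients sum to zero, so it does not follow from $\sum k_i=0$. By avoiding
finitely many planes we can thus make the twelve differences distinct.

Read indices modulo $4$. By \eqref{cong},
\begin{equation}\label{pm}
qk_i+1\equiv\pm(qk_{i+1}-1)
\end{equation}
modulo each of $p_1$ and $p_2$, with a sign that depends on $i$ and on the
modulus. The congruence also holds modulo $2$. So \eqref{crt} gives
$g_{qk_i+1}=g_{qk_{i+1}-1}$. Put
\[
n_i=(qk_i^2+2k_i)-(qk_{i+1}^2-2k_{i+1})=(k_i+k_{i+1})(qk_i-qk_{i+1}+2).
\]
By \eqref{pm}, each of $p_1,p_2$ divides one of the two factors. The first
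factor is divisible by $4$ and the second is even. So $4p$ divides $n_i$. Also
$\sum n_i=4\sum k_i=0$. Hence there are integers $a_i$ with
$4p(a_{i+1}-a_i)=n_i$ for all $i$ modulo $4$. They satisfy
$A^{4a_i}F_{k_i}=A^{4a_{i+1}}F_{-k_{i+1}}$. If we set
\[
y=\sum_{i=1}^4A^{4a_i}\nu_{k_i}\in S(L(p,q)),
\]
then the sum $\Phi(y)$ telescopes to zero, so $y\in\K(p,q)$.

To see that $y\ne0$, let $\zeta^p=1$. Consider the representation of
$\pi_1L(p,q)$ that sends the meridian to
$\operatorname{diag}(\zeta,\zeta^{-1})$. Assign to a link the product, over its
components, of minus the trace. This respects the Kauffman relations at $A=-1$
\cite{Bu}, and so defines a map $\chi_\zeta\colon S(L(p,q))\to\C$. The recursion
for $\nu_k$ gives $\chi_1(\nu_k)=k$ and
$(\zeta-\zeta^{-1})\chi_\zeta(\nu_k)=\zeta^k-\zeta^{-k}$. If $\chi_\zeta(y)$
were zero for all $\zeta$, the list $k_1,\dots,k_4$ would be invariant under
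negation modulo $p$. But the residues of the $qk_i$ in $\Z_{p_1}\times\Z_{p_2}$
are $(0,0)$, $(2,0)$, $(-2,2)$ and $(0,-2)$, and $(-2,0)$ is not among them. So
$\chi_\zeta(y)\ne0$ for some $\zeta$.

By Theorem~\ref{real} there are links $J,J'$ in $L(p,q)$ with
$[J']-[J]=\gamma y$ and $\gamma\ne0$. They have the same $w_r$ for all $r$.
Suppose $[J']=\lambda[J]$ with $\lambda\in\Lambda$. As the skein module is free,
we may cancel powers of $A+1$ in the equation $(\lambda-1)[J]=\gamma y$. This
gives $\lambda_1[J]=\lambda_2y$, where $\lambda_1,\lambda_2$ do not both vanish
at $A=-1$. Now $\chi_1(y)=\sum k_i=0$, while $\chi_1([J])$ is a power of $-2$.
So $\lambda_1(-1)=0$. Then $\chi_\zeta(y)=0$ for all $\zeta$, a contradiction.
\qed

\section{Proof of Theorem \ref{real}}

A link diagram on the boundary of $S^1\times D^2$, with the blackboard framing,
acts on $S(S^1\times D^2)$: we attach a collar containing the diagram. This
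action takes links to links. Let $(m,n)$ be the multicurve that runs $m$ times
along the longitude and $n$ times along the meridian. For a suitable orientation
of the meridian, and all $m,n,k\in\Z$,
\begin{align}
(m,1)\,\nu_k&=-t^{m+2k}\nu_{k+m}-t^{m-2k}\nu_{k-m},\label{m1}\\
(2,n)\,\nu_k&=\omega_k^n\,\nu_{k+2}+(1+(-1)^n)\,\nu_k+\omega_{-k}^n\,\nu_{k-2},
\qquad\omega_k=-t^{2k+2}.\label{2n}
\end{align}
These are cases of the known formula
\[
(m,n)_T\,\nu_k=(-1)^{m+n+mn}\big(t^{n(m+2k)}\nu_{k+m}+t^{n(m-2k)}\nu_{k-m}\big)
\]
for the Chebyshev basis of Frohman and Gelca \cite{FG}; see also \cite{K}.
(Both sides obey the product-to-sum rule, and they agree on the longitude and
the meridian, which generate the skein algebra over $\Q(A)$.) Here
$(m,n)=(m,n)_T$ for coprime $m,n$, and $(2,n)=(2,n)_T+2$ for even $n$.

\subsection*{Two families of diagrams}
Where a longitude crosses a curve $(m,1)$, let $P$ be the smoothing compatible
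with the orientations and let $N$ be the other smoothing. Put $u=-A^4$ and
\[
\beta_a=\frac{u^a-1}{-A^2-A^{-2}}\in\Lambda\qquad(a\in\Z).
\]
The tangle made of $a$ half twists has class
$(A^{-1}P+AN)^a=A^{-a}(P+\beta_aN)$. Turning it through a right angle gives a
tangle of class $A^{-a}(N+\beta_aP)$.

A curve $(m,1)$ meets two parallel longitudes in two points. Insert $a$ half
twists at the first point, and the turned tangle with $a'$ half twists at the
second, where $a,a'\ne0$. Up to a common unit, the smoothings $PP$ and $NN$ then
have coefficients $\beta_{a'}$ and $\beta_a$. We call $\beta_a/\beta_{a'}$ the
\emph{ratio} of the insertion. Taking $a'=\pm a$, we obtain every ratio in the
set
\[
\Theta=\{1\}\cup\{-u^a:a\in\Z,\ a\ne0\}.
\]

For $\theta\in\Theta$, let $B(m,\theta)$ be the diagram formed from $(m,1)$ and
two longitudes by an insertion of ratio $\theta$. Its class is
\[
\kappa\big((m+2,1)+\theta\,(m-2,1)\big)+\kappa'(m,1),
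\]
with $\kappa,\kappa'\in\Lambda$ and $\kappa\ne0$. So \eqref{m1} gives the
following.

\begin{lemma}\label{shift}
There is a nonzero $\kappa\in\Lambda$, independent of $k$, such that
\[
B(m,\theta)\,\nu_k=-\kappa\big(t^{m+2k+2}\,\nu_{k+2+m}
+\theta\,t^{m-2k-2}\,\nu_{k+2-m}\big)+\cdots,
\]
where the omitted terms are multiples of $\nu_{k\pm m}$ and $\nu_{k-2\pm m}$.
\end{lemma}

For a finite set $Z\subset\Z$ put
\[
\Pi_Z(k)=\prod_{g\in Z}\big(t^{2(k-g)}-t^{-2(k-g)}\big).
\]
This vanishes exactly when $k\in Z$, and $\Pi_{Z+\tau}(k+\tau)=\Pi_Z(k)$.

\begin{lemma}\label{filter}
Let $Z$ be a finite set of odd integers not containing $-1$, and let
$Z^*=Z\cup\{-1\}$. There are diagrams $E(Z)$, $E'(Z)$, a nonzero
$\kappa\in\Lambda$, and elements $b_k\in\Lambda$ such that for all $k\in\Z$
\begin{align*}
E(Z)\,\nu_k&=\kappa\,\Pi_Z(k)\,\nu_{k+2}+b_k\nu_k+\kappa\,\Pi_Z(-k)\,\nu_{k-2},\\
\big(E'(Z)-E(Z)\big)\,\nu_k&=\kappa\,t^{2+2k}\,\Pi_{Z^*}(k)\,\nu_{k+2}
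+\kappa\,t^{2-2k}\,\Pi_{Z^*}(-k)\,\nu_{k-2}.
\end{align*}
\end{lemma}

\begin{proof}
Draw two longitudes, and one meridian for each $g\in Z$. On the meridian
belonging to $g$, make an insertion of ratio $\theta_g=-u^{g+1}=-t^{4g+4}$. This
is the diagram $E(Z)$. Let $E'(Z)$ be its image under the Dehn twist along a
meridian that takes $(2,n)$ to $(2,n+2)$.

Expand all the tangles, and look at a thin annulus around one of the meridians.
The smoothing $PP$ gives two arcs that cross the annulus and advance by half a
turn. The smoothing $NN$ gives two arcs that go back by half a turn. The other
two smoothings give arcs that do not cross the annulus.

A state that uses one of these last smoothings anywhere is disjoint from some
meridian, so it consists of meridians and trivial circles. Such a state acts
diagonally, by \eqref{m1} with $m=0$, and is unchanged by the Dehn twist. The
remaining states add up to $\kappa_0\sum_nc_n\,(2,n)$, where $\kappa_0\ne0$ and
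\[
\sum_nc_n\omega^n=\prod_{g\in Z}(\omega+\theta_g\omega^{-1}).
\]
For $E'(Z)$ they add up to $\kappa_0\sum_nc_n\,(2,n+2)$. Both formulas now
follow from \eqref{2n} and the identities
\[
\omega_k+\theta_g\omega_k^{-1}=-t^{2g+2}\big(t^{2(k-g)}-t^{-2(k-g)}\big),\qquad
\omega_k^2-1=t^{2k+2}\big(t^{2(k+1)}-t^{-2(k+1)}\big). \qedhere
\]
\end{proof}

The operator $E'(Z)-E(Z)$ can be made to remove all but four terms from the
class of a link, but it multiplies those four by different values of
$\Pi_{Z^*}$. To correct this we will permute the four terms cyclically and use
three translates of $Z^*$ along the way, so that each term picks up all four
values.

\subsection*{The links}
The indices $i$ and $j$ are read modulo $4$. Let $M$ be a multiple of $\ell$
with $M>5\max|k_i-k_j|$. For $1\le j\le4$ put
\[
d_{1,j}=k_j-k_4,\qquad d_{h,j}=k_j-k_{j-1}\quad(h=2,3,4).
\]
For $1\le h\le4$ put
\[
m_{h,j}=M-\tfrac12d_{h,j},\qquad
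\sigma_h=2M+8-\tfrac12\sum_jd_{h,j},\qquad
\tau_h=(h-4)(2M+10).
\]
The $m_{h,j}$ are positive multiples of $\ell$, and $\sigma_h=2M+8$ for $h\ge2$.
Set
\[
n_0=k_4-2+\tau_1-\sigma_1,\qquad\text{so that }n_0\equiv-40\pmod\ell.
\]
With ratios $\theta_{h,j}\in\Theta$ to be chosen at the end, let
\[
B_h=B(m_{h,4},\theta_{h,4})\,B(m_{h,3},\theta_{h,3})\,
B(m_{h,2},\theta_{h,2})\,B(m_{h,1},\theta_{h,1}).
\]
Let $K$ be the knot $(n_0-1,1)$. By \eqref{m1},
$[K]=-t^{n_0+1}\nu_{n_0}-t^{n_0-3}\nu_{2-n_0}$. For sets $Z,Z_1,Z_2,Z_3$
specified below, we take
\begin{align*}
J&=E(Z)\,B_4\,E(Z_3)\,B_3\,E(Z_2)\,B_2\,E(Z_1)\,B_1\,K,\\
J'&=E'(Z)\,B_4\,E(Z_3)\,B_3\,E(Z_2)\,B_2\,E(Z_1)\,B_1\,K.
\end{align*}

Thus $[J']-[J]$ is obtained by applying twenty operators to $[K]$, the last of
them being $E'(Z)-E(Z)$. Expand it by Lemmas~\ref{shift} and~\ref{filter},
without using the relation $\nu_{-k}=-\nu_k$. The result is a sum over
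\emph{paths}. A path is a sequence of integers $x_0,\dots,x_{20}$ with
$x_0\in\{n_0,2-n_0\}$, whose step at an operator $B(m,\theta)$ is $\pm m+\eta$
and whose step at any other operator is $\eta$, where $\eta\in\{2,0,-2\}$. It
contributes $\nu_{x_{20}}$ times the product of the coefficients along it. We
say that a step \emph{rises} if $\eta=2$. Each step is congruent to its $\eta$
modulo $\ell$. For each $n$, the parity of $x_n$ is the same on all paths.

The finite set of paths does not depend on the $\theta_{h,j}$ or on
$Z,Z_1,Z_2,Z_3$. So we can fix $C$ with $|x_n|+|\tau_1|\le C$ for every term of
every path. Let $Z$ consist of the odd integers $g$ such that
\begin{itemize}
\item $|g|\le C$,
\item $g$ is congruent modulo $\ell$ to an even number in $[-80,80]$, and
\item $g$ is none of the four numbers $k_j-2$.
\end{itemize}
Put $Z_h=Z^*+\tau_h$ for $h=1,2,3$. These sets consist of odd integers. Since
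$\ell>200$, we have $-1\notin Z$. The numbers $-1-\tau_h$ for $h=1,2,3$ are
congruent to $29,19,9$ modulo $\ell$, so they are not in $Z^*$, and
$-1\notin Z_h$. Hence Lemma~\ref{filter} applies to all four sets. Note also
that $k_j-2\notin Z^*$.

\subsection*{The paths that contribute}
Suppose that a path rises at all four steps of $B_h$. Let $I$ be the set of $j$
for which it takes the step $2-m_{h,j}$; this is the step whose coefficient
contains $\theta_{h,j}$. The total change of index across $B_h$ is
\begin{equation}\label{move}
\sigma_h+\sum_{j\in I}d_{h,j}-2(|I|-1)M .
\end{equation}
Let $\pi_i$ be the path that starts at $n_0$, always rises, and has
$I=\{i+h\}$ in $B_h$. By \eqref{move} and the choice of $n_0$ and $\tau_h$, it
leaves $B_h$ at the index $k_{i+h}-2+\tau_h$, and it ends at $k_i$. In
particular, every path leaves every $B_h$ at an odd index. We claim that only
$\pi_1,\dots,\pi_4$ contribute.

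Consider any path with nonzero contribution, and let $x=x_{19}$. If $x_0=n_0$,
then $x$ is congruent modulo $\ell$ to an even number in $[-78,-2]$, and this
number is $-2$ only if the first nineteen steps all rise. If $x_0=2-n_0$, then
$x$ is congruent to an even number in $[4,80]$. In both cases
$-x\not\equiv-2\pmod\ell$, so $-x\in Z$. By Lemma~\ref{filter}, the last step
must then rise, and $x\notin Z$. So $x$ is one of the numbers $k_j-2$, which are
congruent to $-2$. Hence the path starts at $n_0$ and always rises.

For $h\le3$, let $x'$ be the index at which this path leaves $B_h$. Then
$x'\equiv10h-42\pmod\ell$. So $x'-\tau_h$ is odd, congruent to $-2$, and at most
$C$ in absolute value. The coefficient of the next step is a multiple of
$\Pi_{Z_h}(x')=\Pi_{Z^*}(x'-\tau_h)$, so $x'-\tau_h\notin Z$. We conclude that
for each $h=1,\dots,4$ the path leaves $B_h$ at an index of the form
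$k_{j_h}-2+\tau_h$. Put $j_0=4$. Then \eqref{move} gives
\[
k_{j_h}-k_{j_{h-1}}=\sum_{j\in I}d_{h,j}-2(|I|-1)M\qquad(h=1,\dots,4),
\]
where $I$ is the set used in $B_h$. By the size of $M$, the set $I$ has a single
element $j$. For $h=1$ we get $j=j_1$. For $h\ge2$ we get
$k_{j_h}-k_{j_{h-1}}=k_j-k_{j-1}$. The twelve differences are distinct, and
hence nonzero, so $j_h=j$ and $j_{h-1}=j-1$. Thus the path is one of the
$\pi_i$, as claimed.

\subsection*{Their coefficients}
The coefficient of $\nu_{n_0}$ in $[K]$ and the constants $\kappa$ of
Lemmas~\ref{shift} and~\ref{filter} are nonzero and common to the four paths. At
the steps that follow $B_1,\dots,B_4$, the path $\pi_i$ collects the factor
\[
\prod_{h=1}^4\Pi_{Z^*}(k_{i+h}-2)=\prod_{j=1}^4\Pi_{Z^*}(k_j-2),
\]
which is also nonzero and independent of $i$. Therefore
\[
[J']-[J]=\gamma_0\sum_{i=1}^4t^{\epsilon_i}
\Big(\prod_{h=1}^4\theta_{h,i+h}\Big)\nu_{k_i},\qquad\gamma_0\ne0 .
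\]
Here $\epsilon_i$ is the sum of the exponents $m\pm(2x_n+2)$ from
Lemma~\ref{shift} and the exponent $2+2x_{19}$ from the last step. It does not
depend on the $\theta_{h,j}$. Since $x_n$ has the same parity on all paths,
$\epsilon_i\equiv\epsilon_1\pmod4$.

Each of the sixteen ratios occurs in just one of the four products. For any
integer $n$, we can write $u^n$ as a product of four elements $-u^a$ with
$a\ne0$, and $-u^n$ as a product of three such elements and $1$. So every power
of $t^4=-u$ is a product of four elements of $\Theta$. Choose the ratios so that
\[
\prod_{h=1}^4\theta_{h,i+h}=t^{\,4a_i+\epsilon_1-\epsilon_i}\qquad(i=1,\dots,4).
\]
Then $[J']-[J]=\gamma_0t^{\epsilon_1}\sum_iA^{4a_i}\nu_{k_i}$, as required. \qed

\end{document}
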